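\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mmodel}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nnz}{nnz}

\begin{document}

\title{A Short Proof of Model-Based Recovery\\ with Approximate Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model-based compressive sensing recovers a signal with structured support from few linear measurements. Hegde, Indyk, and Schmidt proved that this can be done without exact projections onto the model: constant-factor \emph{head} and \emph{tail} approximations suffice. Their convergence analysis needs a very accurate head oracle, which they obtain by boosting. They treat the $\ell_2$- and $\ell_1$-norms separately, and for the latter they import a lemma on medians and expanders.

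We give a short, self-contained proof of their theorem. After a small change to the iteration, the error splits into three terms, each of which is bounded in a line or two. The loss of the tail oracle multiplies only a term that the restricted isometry property (RIP) makes small. Hence no boosting is needed, whatever the approximation factors are, and one convergence argument covers both norms. For the $\ell_1$-norm the proof applies to every matrix with the model-RIP, whether or not it comes from an expander.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In compressive sensing, a signal $x\in\R^n$ is observed only through a short vector $y=Ax+e$, where $A$ is a known $m\times n$ matrix and $e$ is unknown noise. The goal of \emph{robust sparse recovery} is to compute from $y$ an estimate $\widehat x$ with
\begin{equation}
\label{eq:goal}
\norm{x-\widehat x}_p\;\le\;C\,\norm{e}_p .
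\end{equation}
For $k$-sparse signals and $p=2$, this is possible with $m=O(k\log(n/k))$ measurements~\cite{CRT06}.

Fewer measurements can suffice if the support of $x$ is known to come from a small family $\M$, called a \emph{model}. The recovery scheme of Baraniuk et al.~\cite{BCDH10} achieves this from two ingredients: a matrix that nearly preserves the norms of structured vectors (the \emph{model-RIP}), and an algorithm that projects any vector exactly onto the model. Exact projection is often expensive. Hegde, Indyk, and Schmidt~\cite{HIS15} replaced it by two approximation algorithms. A \emph{head oracle} approximately maximizes $\norm{v_\Omega}_p$ over $\Omega\in\M$, with a factor $c_H\le1$. A \emph{tail oracle} approximately minimizes $\norm{v-v_\Omega}_p$, with a factor $c_T\ge1$. Their main theorem gives~\eqref{eq:goal} for all such constants and for $p\in\{1,2\}$.

Their proof has several stages. For $p=2$, it first bounds the part of the residual that the head oracle misses, using a case distinction and a tangent-line estimate. It then charges the tail oracle a factor $1+c_T$ on the whole remaining error. This gives convergence only if
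\begin{equation}
\label{eq:coupling}
(1+c_T)\sqrt{1-c_H^2}\;<\;1 ,
\end{equation}
so a further algorithm, with its own analysis, \emph{boosts} the head oracle until~\eqref{eq:coupling} holds. The case $p=1$ has a second convergence proof, which needs boosting as well and rests on a median lemma for expanders from~\cite{BBC14,FR13}.

\subsection{Summary of Our Results}

We prove the main theorem of~\cite{HIS15} (Theorem~1 there) in the following form. As in that paper, the oracles may return supports from other models $\M_H$ and $\M_T$. Section~\ref{sec:prelims} has the definitions.

\begin{theorem}[Signal recovery]
\label{thm:main}
For all $0<c_H\le1\le c_T$ there are constants $\delta>0$, $\gamma<1$, and $C$ such that the following holds for $p\in\{1,2\}$. Let $H$ and $T$ be head and tail oracles for a model $\M$ in the $\ell_p$-norm, with factors $c_H$ and $c_T$. Let $A$ have the $(\delta,\M\oplus\M_T\oplus\M_H)$-model-RIP in the $\ell_p$-norm. Given $y=Ax+e$ with $x\in\Mmodel$ and $e$ arbitrary, Algorithm~\ref{alg:main} computes estimates $x^t\in\Mmodel_T$ with
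\[
\norm{x-x^t}_p\;\le\;\gamma^t\norm{x}_p+C\norm{e}_p .
\]
In particular, $\norm{x-x^t}_p\le(C+1)\norm{e}_p$ after $O(\log(2+\norm{x}_p/\norm{e}_p))$ iterations. An iteration makes one call to each oracle and $O(m+n+\nnz(A))$ other operations.
\end{theorem}

The main observation is that the tail oracle need not be charged for the coordinates that the head oracle misses. For any set $S$, the restriction $x_S$ is again in the model. So if we estimate $x$ accurately on $S$ and put zeros elsewhere, we get a vector that is close to the model, even when it is far from $x$. A tail oracle can barely change such a vector. This removes condition~\eqref{eq:coupling}, and boosting with it. It also means that any constant amount of progress by the head oracle is enough, so a crude estimate replaces the analysis of the head step.

Our hypotheses are slightly weaker than those used in~\cite{HIS15}. The RIP involves one copy of $\M_H$ instead of several. The head oracle competes with $\M$ instead of $\M_T\oplus\M$. For $p=1$, the matrix need not be the adjacency matrix of a graph.

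\subsection{Paper Outline}

After the definitions in Section~\ref{sec:prelims}, the proof takes two steps.

\paragraph{The residual proxy.} Section~\ref{sec:proxy} estimates a vector from its measurements, one coordinate at a time. The estimate is accurate on every support that contains the vector and on which $A$ has the RIP.

\paragraph{Recovery without boosting.} Section~\ref{sec:recovery} states the algorithm and proves Theorem~\ref{thm:main}.

\medskip\noindent
Section~\ref{sec:constants} is not part of the proof. It checks that the argument also covers the explicit parameter ranges of~\cite{HIS15}.

\subsection{Prior Work}

The oracle framework and the theorem are due to~\cite{HIS15}. Giryes and Needell~\cite{GN15} use a similar pair of approximate projections for redundant dictionaries, under a condition like~\eqref{eq:coupling}. Later papers extend the framework to unions of subspaces~\cite{HIS16}, general loss functions~\cite{CZ16}, and stochastic gradients~\cite{ZCY19}. They keep the factor $1+c_T$ on the whole error and rely on boosting for weak head oracles, although~\cite{CZ16,ZCY19} remark that experiments need less boosting than the theory does, or none. We do not know of an earlier analysis that avoids it.

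Our algorithm is Approximate Model-IHT (AM-IHT) from~\cite{HIS15} with one change: it updates the current support as well as the support chosen by the head oracle. Merging these two supports is a familiar step. It occurs in CoSaMP~\cite{NT09}, in its approximate version in~\cite{HIS15}, and in hard thresholding methods such as~\cite{KC11}. Our contribution is the analysis.

For $p=2$, the proxy bound of Section~\ref{sec:proxy} is standard~\cite{NT09,BD09}. For $p=1$, it was known for expanders~\cite{FR13,BBC14}. Minimizing the $\ell_1$-residual along a single coordinate is the basic step of Sequential Sparse Matching Pursuit~\cite{BI09}. The random-sign estimate in our proof is the one by which Indyk and Razenshteyn~\cite{IR13} show that RIP-1 matrices are generalized expanders, and the idea goes back to Dor~\cite{Dor75}. We prove everything that we use.

\section{Preliminaries}
\label{sec:prelims}

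For $v\in\R^n$ and $S\subseteq[n]$, the vector $v_S$ agrees with $v$ on $S$ and vanishes elsewhere. The columns of $A$ are $a_1,\dots,a_n$, the submatrix with the columns in $S$ is $A_S$, and $\nnz(A)$ is the number of nonzero entries.

\begin{definition}[Structured sparsity model~\cite{BCDH10,HIS15}]
A model is a nonempty family $\M$ of subsets of $[n]$. We write $\M^+$ for the family of all subsets of its members, and $\Mmodel=\{x\in\R^n:\supp(x)\in\M^+\}$ for its signals. The sum of two models is $\M\oplus\M'=\{\Omega\cup\Omega':\Omega\in\M,\ \Omega'\in\M'\}$.
\end{definition}

\begin{definition}[Model-RIP. Definitions 3 and 14 in~\cite{HIS15}]
The matrix $A$ has the $(\delta,\M)$-model-RIP in the $\ell_p$-norm if every $w$ with $\supp(w)\in\M^+$ satisfies
\begin{equation}
\label{eq:rip}
(1-\delta)\norm{w}_p^p\;\le\;\norm{Aw}_p^p\;\le\;(1+\delta)\norm{w}_p^p .
\end{equation}
\end{definition}

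\begin{definition}[Head and tail oracles. Definitions 7 and 8 in~\cite{HIS15}]
A head oracle and a tail oracle for $\M$ are maps $H:\R^n\to\M_H^+$ and $T:\R^n\to\M_T^+$ such that, for all $v\in\R^n$ and $\Omega\in\M$,
\[
\norm{v_{H(v)}}_p\;\ge\;c_H\norm{v_\Omega}_p
\qquad\text{and}\qquad
\norm{v-v_{T(v)}}_p\;\le\;c_T\norm{v-v_\Omega}_p .
\]
\end{definition}

\section{The Residual Proxy}
\label{sec:proxy}

Given measurements $u=Ar+e$ of a residual $r$, we form a \emph{proxy} $P(u)\in\R^n$ for $r$. For $p=2$, let $P(u)=A^Tu$. For $p=1$, let
\[
P(u)_j\;\in\;\operatorname*{arg\,min}_{s\in\R}\ \norm{u-s\,a_j}_1 .
\]
This is a median of the numbers $u_\ell/A_{\ell j}$ with weights $|A_{\ell j}|$, taken over the nonzero entries of $a_j$ (take $0$ if $a_j=0$). Weighted medians can be found in linear time, so in both cases $P$ costs $O(n+\nnz(A))$ operations.

\begin{lemma}
\label{lem:proxy}
Suppose that~\eqref{eq:rip} holds for all $w$ supported on a set $U$, with $\delta<1/9$ if $p=1$. Let $\supp(r)\subseteq U$ and $v=P(Ar+e)$. Then
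\[
\norm{r-v_U}_p\;\le\;\rho\norm{r}_p+\tau\norm{e}_p ,
\qquad\text{where}\qquad
(\rho,\tau)=
\begin{cases}
\bigl(\delta,\ \sqrt{1+\delta}\bigr)&\text{if }p=2,\\[2pt]
\bigl(\frac{16\delta}{1-9\delta},\ \frac{2}{1-9\delta}\bigr)&\text{if }p=1.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $p=2$. On $U$ we have $r-v=(I-A_U^TA_U)r-A_U^Te$, and the eigenvalues of $A_U^TA_U$ lie in $[1-\delta,1+\delta]$. The bound follows.

Let $p=1$ and $u=Ar+e$. For $w$ supported on $U$, we compare the change in the loss caused by $w$ with the sum of the changes caused by its coordinates:
\[
f(w)=\norm{u-Aw}_1-\norm{u}_1 ,
\qquad
g(w)=\sum_{j\in U}\bigl(\norm{u-w_ja_j}_1-\norm{u}_1\bigr).
\]
For each row $\ell$ put $b^\ell=(A_{\ell j}w_j)_{j\in U}$, and let $D(w)=\sum_\ell(\norm{b^\ell}_1-\norm{b^\ell}_\infty)$. We claim that
\begin{equation}
\label{eq:separable}
|f(w)-g(w)|\;\le\;2D(w)\;\le\;8\delta\norm{w}_1 .
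\end{equation}
Row $\ell$ contributes $\phi(\sum_jb^\ell_j)$ to $f$ and $\sum_j\phi(b^\ell_j)$ to $g$, where $\phi(s)=|u_\ell-s|-|u_\ell|$. Since $\phi$ is $1$-Lipschitz and $\phi(0)=0$, both contributions are within $\norm{b^\ell}_1-\norm{b^\ell}_\infty$ of $\phi(b^\ell_k)$, where $b^\ell_k$ is an entry of largest magnitude. This is the first inequality. For the second, let $w'$ be $w$ with its entries multiplied by independent uniform signs. Then
\[
\E\,|(Aw')_\ell|\;\le\;\norm{b^\ell}_2\;\le\;\sqrt{\norm{b^\ell}_1\norm{b^\ell}_\infty}\;\le\;\tfrac12\bigl(\norm{b^\ell}_1+\norm{b^\ell}_\infty\bigr).
\]
Summing over $\ell$, and applying~\eqref{eq:rip} to $w'$ and to the standard basis vectors in $U$, we get
\[
(1-\delta)\norm{w}_1\;\le\;\sum_{j\in U}|w_j|\,\norm{a_j}_1-\tfrac12D(w)\;\le\;(1+\delta)\norm{w}_1-\tfrac12D(w),
\]
which proves~\eqref{eq:separable}.

By the definition of $P$, the vector $v_U$ minimizes every term of $g$, so $g(v_U)\le g(r)$. With $h=r-v_U$, inequalities~\eqref{eq:rip} and~\eqref{eq:separable} now give
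\[
(1-\delta)\norm{h}_1-2\norm{e}_1\;\le\;\norm{Ah+e}_1-\norm{e}_1\;=\;f(v_U)-f(r)\;\le\;8\delta\bigl(\norm{v_U}_1+\norm{r}_1\bigr).
\]
Substitute $\norm{v_U}_1\le\norm{r}_1+\norm{h}_1$ and solve for $\norm{h}_1$.
\end{proof}

\section{Recovery without Boosting}
\label{sec:recovery}

Algorithm~\ref{alg:main} describes the iteration. Taking $S=H(v)$ in line~\ref{line:merge} would give AM-IHT. We include $\supp(x^i)$ so that every nonzero entry of $z$ is a fresh estimate of the corresponding entry of $x$.

\begin{algorithm}[ht]
\caption{Approximate Model-IHT with merged supports}
\label{alg:main}
\begin{algorithmic}[1]
\Function{Merged-AM-IHT}{$y,A,t$}
\State $x^0\gets0$
\For{$i\gets0,\ldots,t-1$}
\State $v\gets P(y-Ax^i)$
\State $S\gets H(v)\cup\supp(x^i)$ \label{line:merge}
\State $z\gets x^i+v_S$
\State $x^{i+1}\gets z_{T(z)}$
\EndFor
\State \textbf{return} $x^t$
\EndFunction
\end{algorithmic}
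\end{algorithm}

Throughout this section, (i) $y=Ax+e$ with $x\in\Mmodel$; (ii) $H$ and $T$ are head and tail oracles for $\M$; and (iii) $A$ has the $(\delta,\M\oplus\M_T\oplus\M_H)$-model-RIP, with $\delta<1/9$ if $p=1$. All norms are $\ell_p$-norms.

\begin{theorem}[Geometric convergence]
\label{thm:convergence}
Let $\theta=(1+c_H^p)^{-1/p}<1$, and let $\rho,\tau$ be as in Lemma~\ref{lem:proxy}. Then
\[
\norm{x-x^{i+1}}\;\le\;\alpha\norm{x-x^i}+\beta\norm{e},
\qquad\text{where}\quad
\alpha=\theta+(2+c_T)\rho,\quad\beta=(2+c_T)\tau .
\]
\end{theorem}

\begin{proof}
Let $r=x-x^i$, so that $v=P(Ar+e)$. Choose $\Omega\in\M$ containing $\supp(x)$, and put $U=S\cup\Omega$. Then $\supp(r)\subseteq U$ and $U\in(\M\oplus\M_T\oplus\M_H)^+$, so Lemma~\ref{lem:proxy} bounds the proxy error $\eta=\norm{r-v_U}$ by $\rho\norm{r}+\tau\norm{e}$. Since $z=x^i+v_S$,
\begin{equation}
\label{eq:split}
x-x^{i+1}\;=\;(r-v_U)\;+\;v_{U\setminus S}\;+\;(z-x^{i+1}).
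\end{equation}
The first term has norm $\eta$.

For the second term, $H(v)\subseteq S$ and $U\setminus S\subseteq\Omega$, so the head guarantee gives
\begin{equation}
\label{eq:head}
\norm{v_S}\;\ge\;c_H\norm{v_{U\setminus S}} .
\end{equation}
As $\norm{v_U}^p=\norm{v_S}^p+\norm{v_{U\setminus S}}^p$, it follows that $\norm{v_{U\setminus S}}\le\theta\norm{v_U}\le\theta\norm{r}+\eta$.

For the third term, $z$ vanishes outside $S$. On $S\setminus\Omega$ we have $x=0$ and therefore $z=v-r$. So the tail guarantee gives
\[
\norm{z-x^{i+1}}\;\le\;c_T\norm{z-z_\Omega}\;=\;c_T\norm{(v-r)_{S\setminus\Omega}}\;\le\;c_T\,\eta .
\]
Adding the three bounds yields $\norm{x-x^{i+1}}\le\theta\norm{r}+(2+c_T)\eta$.
\end{proof}

As $\delta\to0$, the rate $\alpha$ tends to $\theta<1$ regardless of $c_T$. It remains to choose constants.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=c_H^2/(160(2+c_T))$. For both values of $p$, we then have $\rho\le20\delta$, $\tau\le5/2$, and $\theta\le1-c_H^2/4$. Hence $\alpha\le\gamma:=1-c_H^2/8$. Applying Theorem~\ref{thm:convergence} $t$ times, starting from $x^0=0$, gives
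\[
\norm{x-x^t}\;\le\;\gamma^t\norm{x}+\frac{\beta}{1-\gamma}\norm{e}\;\le\;\gamma^t\norm{x}+\frac{20(2+c_T)}{c_H^2}\norm{e} .
\]
The estimates lie in $\Mmodel_T$ by the definition of $T$. Apart from the two oracle calls, an iteration consists of one product with $A$, one evaluation of $P$, and $O(m+n)$ further operations.
\end{proof}

If $e=0$, the estimates converge geometrically to $x$, as in~\cite{HIS15}. One can also finish exactly. Once the error is below the smallest nonzero $|x_j|$, the support of $x^t$ contains that of $x$, and by the RIP, $x$ is the only solution of $Aw=y$ on this support.

\section{Comparison of Constants}
\label{sec:constants}

The main theorem of~\cite{HIS15} leaves its constants unspecified, but the later sections of that paper give explicit convergence conditions. We check that these imply our condition $\alpha<1$. The rates themselves differ, and those of~\cite{HIS15} can be better when $c_H$ is close to $1$. Write $K=1+c_T\ge2$, so that $\alpha=\theta+(K+1)\rho$.

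\paragraph{Several head calls.}
Boosting allows a value of $\delta$ that does not depend on $c_H$, at the price of $q$ copies of $\M_H$ in the RIP. The same trade is available here. As in~\cite{HIS15}, call $H$ on $v$ a total of $q$ times, each time zeroing the coordinates already returned, and put all the answers into $S$. The new coordinates of each call contribute at least $c_H^p\norm{v_{U\setminus S}}^p$ to $\norm{v_S}^p$. So~\eqref{eq:head} gains a factor $q^{1/p}$, and Theorem~\ref{thm:convergence} holds with
\[
\theta=(1+qc_H^p)^{-1/p}\le(1+c^p)^{-1/p},
\qquad\text{where}\quad c^p=1-(1-c_H^p)^q .
\]
Here $c$ is the boosted factor of~\cite[Theorem~18]{HIS15}, and $c=c_H$ when $q=1$.

\paragraph{The $\ell_2$-norm.}
The convergence conditions of Theorems~11 and~13 and Corollary~19 in~\cite{HIS15} all require that $\alpha_0=c(1-\delta)-\delta$ is positive and satisfies $1-\alpha_0^2<K^{-2}$. Then $c\ge\alpha_0>\sqrt3/2$ and $2\delta\le1-\alpha_0<1/(1.8K^2)$. Therefore
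\[
\alpha\;<\;\frac{2}{\sqrt7}+\frac{K+1}{3.6K^2}\;<\;0.76+0.21\;<\;1 .
\]

\paragraph{The $\ell_1$-norm.}
Let $dA$ be the adjacency matrix of a bipartite graph of left degree $d$ in which every $J\subseteq U$ has at least $(1-\eps)d|J|$ neighbors, where $\eps<1/4$. In the notation of Lemma~\ref{lem:proxy}, this says that $D(\mathbf 1_J)\le\eps|J|$. Integrating over the level sets of $|w|$ gives $D(w)\le\eps\norm{w}_1$. The triangle inequality in each row then gives $\norm{Aw}_1\ge\norm{w}_1-2D(w)\ge(1-2\eps)\norm{w}_1$. With these two bounds, the last step of the proof of Lemma~\ref{lem:proxy} yields $\rho=4\eps/(1-4\eps)$. This is the constant in the median lemma of~\cite{BBC14}, which~\cite{HIS15} quotes with $\delta$ in place of $\eps$.

The convergence condition of~\cite[Theorem~17]{HIS15} is $(2+c)\rho<1/K-(1-c)$. Its right-hand side is at most $c/K$, so
\[
\alpha\;<\;\frac1{1+c}+\frac32\cdot\frac{c}{2+c}\;\le\;1 .
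\]

\section{Conclusions}

Recovery from approximate projections follows from one bound on the residual proxy and the identity~\eqref{eq:split}. One call to each oracle per iteration suffices for all constant approximation factors and for both norms.

Our bound on the tail step uses the fact that zeroing coordinates keeps a signal in the model. This holds for every structured sparsity model, but general unions of subspaces~\cite{HIS16} and redundant dictionaries~\cite{GN15} have no such property. We do not know whether conditions like~\eqref{eq:coupling} can be avoided in those settings without boosting.

\end{document}
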